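\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Connected counterexamples from two parallelepipeds]{Connected counterexamples in tiling and spectrality from two parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenfeld and Kolountzakis proved that the periodic tiling conjecture and both directions of Fuglede's conjecture fail for connected sets. We give a short proof of their three theorems with one construction. Every point of a discrete counterexample in $\ZZ^d$ is replaced by the same fundamental domain of $\ZZ^{d+1}$, which consists of two parallelepipeds laid across each other. This yields polyhedral sets with connected interior of three kinds:

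(a) aperiodic translational tiles, in all large dimensions;

(b) spectral sets that are not tiles, in all dimensions $d\ge4$;

(c) tiles that are not spectral, in all dimensions $d\ge 4$.

The original proofs give (b) for $d\ge5$ and (c) in unspecified large dimensions.
\end{abstract}

\keywords{Translational tiling. Aperiodic tiles. Spectral sets. Connectedness}
\subjclass[2020]{42B10, 52C22, 52C23}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Replacing the unit cube}

Counterexamples in translational tiling are usually found first as finite sets $F\subset\ZZ^d$. They are then carried to $\RR^d$ by placing a unit cube at each point, and if $F$ is sparse the result is disconnected. But the tiling properties of $F$ survive when the cube is replaced by any other rational polyhedral fundamental domain $R$ of the lattice, and so do its spectral properties, provided $R$ is close in measure to a fundamental parallelepiped. We may therefore leave $F$ alone and choose $R$ so that $F+R$ is connected.

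With one spare dimension, two parallelepipeds are enough to make such an $R$. The set $F+R$ then has two layers, and every piece of the upper layer lies across every piece of the lower one (Figure~\ref{fig:cross}).

\subsection{Periodicity and connected tiles}

A measurable set $\Omega\subset\RR^d$ \emph{tiles} with a countable set $A\subset \RR^d$, written $\Omega\oplus A=\RR^d$, if $\sum_{a\in A}\one_\Omega(x-a)=1$ for almost every $x$. The tiling $A$ is \emph{periodic} if it is invariant under a lattice of rank $d$, and a tile that has no periodic tiling is \emph{aperiodic}. The same terms apply to finite subsets of $\ZZ^d$, with counting measure.

The periodic tiling conjecture \cite{LW} predicted that aperiodic tiles do not exist. Greenfeld and Tao \cite{GT} refuted it in high dimensions and asked whether it holds for connected tiles. Greenfeld and Kolountzakis \cite[Theorem 1.2]{GK} showed that it does not. This is the first theorem that we reprove.

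\begin{theorem}\label{main:aperiodic}
In every sufficiently large dimension $d$ there is a compact set $\Omega\subset\RR^d$, equal to the closure of its interior, with the following properties:
\begin{enumerate}[(i)]
\item The interior of $\Omega$, and hence $\Omega$, is connected.
\item $\Omega$ is a translational tile.
\item No tiling of $\RR^d$ by translates of $\Omega$ is periodic.
\end{enumerate}
\end{theorem}

The proof in \cite{GK} follows a path through the components of a discrete tile and builds a ``folded bridge'' over this path in two new dimensions. It then passes to $\RR^{d+2}$ with the dented cube of \cite{GT}, whose rigidity forces all tilings onto a lattice.

The work closest to ours is a later reduction of Kim \cite[Section 2]{Kim}, which is also the one used in \cite{DL}. Kim, too, replaces each point by a connected fundamental domain that touches many of its own translates. To obtain it he divides a cube into a large number of connected pieces, any two of which are adjacent both inside the cube and across each of its faces. He adds bumps and dents for rigidity and distributes the pieces over the surface of a larger cube. His reduction does not raise the dimension, whereas ours raises it by one. In return, our domain has two convex pieces whatever $F$ is, its connectivity comes from one linear identity, and it needs no dents or rigidity. Crossed rods in adjacent layers also appear in the work of Ba\v si\'c \cite[Section 4]{Ba}, who uses them to connect a four-point set that does not tile.

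\subsection{Spectrality and connected sets}

Write $\chi_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A set $\Omega\subset\RR^d$ of finite positive measure is \emph{spectral}, with \emph{spectrum} $\Lambda\subset\RR^d$, if $\{\chi_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. For a finite set $F\subset\ZZ^d$ one asks the same of $\ell^2(F)$.

Fuglede \cite{Fu} conjectured that a set is spectral if and only if it is a tile. This is true for convex bodies \cite{LM}. The first counterexample is due to Tao \cite{Tao}, and both implications were later shown to fail in dimension three \cite{KM1,KM2,FMM}. Connected counterexamples were found in \cite[Theorems 1.4 and 1.5]{GK}. We prove those two theorems in the following form.

\begin{theorem}\label{main:spectral}
For every $d\ge4$ there is a bounded, connected, open set in $\RR^d$ that is spectral and is not a translational tile.
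\end{theorem}

\begin{theorem}\label{main:tile}
For every $d\ge4$ there is a bounded, connected, open set in $\RR^d$ that is a translational tile and is not spectral.
\end{theorem}

In \cite{GK}, Theorem~\ref{main:spectral} is proved for $d\ge5$ by a continuous version of the folded bridge. Theorem~\ref{main:tile} requires a different, iterative construction there. Each step spends one dimension to bring two components closer, and relies on a theorem of Greenfeld and Lev \cite{GL} about cylinders. Here the set built for Theorem~\ref{main:aperiodic} serves for both theorems. The only further idea is that the transfer from $\ZZ^d$ to $\RR^d$ of Kolountzakis and Matolcsi \cite[Theorem 4.2]{KM1} survives a small perturbation of the cube. In particular, Theorem~\ref{main:tile} provides the explicit dimension asked for in \cite[Section 5.3]{GK}.

\subsection{Notation and quoted results}

\begin{itemize}
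\item $F$ is always a finite nonempty set of integer points. We write $|\cdot|$ for cardinality or Lebesgue measure, and $\Int$ for interior.
\item A \emph{polyhedral set} in $\RR^d$ is a finite union of closed $d$-dimensional convex polytopes with rational vertices. It is the closure of its interior and its boundary is null. Passing to its interior therefore affects neither tiling nor spectrality.
\item A \emph{cell} is a polyhedral set $R$ with $R\oplus\ZZ^d=\RR^d$. For a cell we have $|R|=1$ and
\begin{equation}\label{eq:sum}
\one_{F+R}(x)=\sum_{v\in F}\one_R(x-v)\quad\text{for almost every }x.
\end{equation}
\item If $b_1,\dots,b_d$ is a basis of the group $\ZZ^d$, then
$$\Pi(b_1,\dots,b_d)=\{t_1b_1+\dots+t_db_d:\ |t_i|\le\tfrac12\}$$
is a cell. We call it, and its translates, \emph{fundamental parallelepipeds}.
\item The Fourier transform is $\ft f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$.
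\end{itemize}

We identify $F\subset\ZZ^d$ with $F\times\{0\}\subset\ZZ^{d+1}$. This does not change whether $F$ tiles, or tiles periodically: a tiling of $\ZZ^d$ can be multiplied by $\ZZ$, and a tiling of $\ZZ^{d+1}$ can be intersected with $\ZZ^d\times\{0\}$. Nor does it change whether $F$ is spectral, since the exponentials restrict to the same functions on $F$.

As in \cite{GK}, the starting point is the known counterexamples, about whose connectivity nothing is assumed. They are the only results on tiling or spectrality that we use without proof.

\begin{proposition}\label{inputs}
The following finite sets exist:
\begin{enumerate}[(i)]
\item an aperiodic tile of $\ZZ^d$, for all large $d$ \cite[Corollary 1.5]{GT};
\item a spectral subset of $\ZZ^3$ that does not tile $\ZZ^3$ \cite[Section 3]{KM2};
\item a tile of $\ZZ^3$ that is not spectral \cite{FMM}.
\end{enumerate}
\end{proposition}

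\section{Connected tiles with no periodic tiling}\label{sec:aperiodic}

\begin{theorem}[Every cell preserves tiling and aperiodicity]\label{thm:tiling}
Let $F\subset\ZZ^d$, let $R\subset\RR^d$ be a cell, and put $\Omega=F+R$.
\begin{enumerate}[(i)]
\item $\Omega$ tiles $\RR^d$ if and only if $F$ tiles $\ZZ^d$.
\item If $\Omega$ has a periodic tiling, then so does $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F\oplus A=\ZZ^d$, then $\Omega\oplus A=\RR^d$ by \eqref{eq:sum}. Conversely, let $\Omega\oplus A=\RR^d$ and put $g(x)=\sum_{a\in A}\one_R(x-a)$. By \eqref{eq:sum},
$$\sum_{v\in F}g(x-v)=1$$
almost everywhere, and hence at every point of some coset $x_0+\ZZ^d$. So $z\mapsto g(x_0+z)$ is the indicator function of a tiling $A_0$ of $\ZZ^d$ by $F$. This proves (i). Every integer period of $A$ is a period of $g$, and thus of $A_0$, so (ii) follows from the next lemma.
\end{proof}

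\begin{lemma}\label{lm:rational}
If a polyhedral set $\Omega\subset\RR^d$ has a periodic tiling, then it has a tiling invariant under $q\ZZ^d$ for some integer $q\ge1$.
\end{lemma}

The reason is that periodic tilings are the solutions of rational linear inequalities. Call a subset of $\RR^n$ \emph{semilinear} if it is a finite Boolean combination of half-spaces with rational coefficients. We recall that
\begin{equation}\label{eq:FM}
\begin{gathered}
\text{coordinate projections of semilinear sets are semilinear,}\\
\text{and every nonempty semilinear set contains a rational point.}
\end{gathered}
\end{equation}
This is Fourier--Motzkin elimination. A finite system of strict or weak linear inequalities can be solved for $x_n$ exactly when the inequalities without $x_n$ hold and each lower bound on $x_n$ is compatible with each upper bound. These conditions form a system of the same kind in $x_1,\dots,x_{n-1}$, and a rational solution of it extends by a rational $x_n$.

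\begin{proof}[Proof of Lemma \ref{lm:rational}]
Since $\Omega$ contains a ball, a periodic tiling consists of finitely many cosets of a lattice. Its tiles are therefore
\begin{equation}\label{eq:family}
\Omega+a_j+Mz,\qquad 1\le j\le k,\quad z\in\ZZ^d,
\end{equation}
with $M$ an invertible matrix. Let $\theta=(a_1,\dots,a_k,M)$ vary in a compact rational box $U$ around its given value, so small that $M$ remains invertible. Take a rational cube $K$ that contains $M[0,1]^d$ for all $\theta\in U$. As $M^{-1}$ is bounded on $U$, there is a finite set $J$ of indices $(j,z)$ such that the other tiles miss $K$ for all $\theta\in U$.

Let $\Omega^*$ be the union of the interiors of the polytopes that form $\Omega$. For $\theta\in U$, the family \eqref{eq:family} fails to be a tiling exactly when there is an $x\in K$ such that
\begin{center}
$x-a_j-Mz$ lies in $\Omega$ for no $(j,z)\in J$, or lies in $\Omega^*$ for at least two.
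\end{center}
Indeed, such an $x$ has a neighborhood that is uncovered or covered twice. If there is no such $x$, then almost every point of $K$, and so by periodicity of $\RR^d$, is covered exactly once.

The displayed condition is semilinear in $(x,\theta)$. By \eqref{eq:FM}, the $\theta\in U$ that give tilings form a semilinear set. This set is nonempty, so it contains a rational point. For that point $M$ is rational, and $M\ZZ^d$ contains some $q\ZZ^d$.
\end{proof}

\begin{remark}
Restricting a tiling to a generic coset of $\ZZ^d$ is a standard device; see for instance \cite[Proposition 2.1]{Zh}. The idea of making a tiling rational also has precedents, in \cite{GGRT} for tori and in \cite{DGGM1,DGGM2} for polygonal sets.
\end{remark}

\subsection{The crossed layers construction}

Let $F\subset\ZZ^d$ with $d\ge2$, and fix an integer $N$ such that $N-1>2\|w-v\|_\infty$ for all $v,w\in F$. With $e_1,\dots,e_d$ the standard basis, put
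$$u_1=e_1+Ne_2,\quad\dots,\quad u_{d-1}=e_{d-1}+Ne_d,\quad u_d=e_d+Ne_1,$$
and
$$P=\Pi(u_1,e_2,\dots,e_d),\qquad P'=\Pi(e_1,u_2,\dots,u_d).$$
Both lists are bases of $\ZZ^d$: the first generates $e_1$, and the second generates $e_d,e_{d-1},\dots,e_2$ in turn. For rational $0<\eps<1$ define
\begin{equation}\label{eq:cell}
R_\eps=\bigl(P\times[\eps-1,0]\bigr)\cup\bigl(P'\times[0,\eps]\bigr)\subset\RR^{d+1}.
\end{equation}
The translates of $R_\eps$ by $\ZZ^d\times\{0\}$ tile a slab of height one, so $R_\eps$ is a cell.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\begin{scope}[shift={(-13,0)}]
\foreach \x/\y in {0/0,3/1,1/3}{
  \draw[fill=gray!30,shift={(\x,\y)}] (-0.5,-0.5) rectangle (0.5,0.5);
  \fill (\x,\y) circle (0.13);}
\end{scope}
\draw[->] (-8,1.5)--(-5.5,1.5);
\foreach \x/\y in {0/0,3/1,1/3}{
  \draw[fill=gray!40,shift={(\x,\y)}]
   (0.5,4.5)--(0.5,3.5)--(-0.5,-4.5)--(-0.5,-3.5)--cycle;}
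\foreach \x/\y in {0/0,3/1,1/3}{
  \draw[blue,fill=blue!30,shift={(\x,\y)}]
   (4.5,0.5)--(3.5,0.5)--(-4.5,-0.5)--(-3.5,-0.5)--cycle;
  \fill (\x,\y) circle (0.13);}
\node at (4.4,-3) {$F+P$};
\node[blue] at (7.4,3.5) {$F+P'$};
\end{tikzpicture}
\caption{Left: unit squares at the points of $F=\{(0,0),(3,1),(1,3)\}$. Right: $F+R_\eps$ seen from above, with $N=8$. The upper layer is blue.}
\label{fig:cross}
\end{figure}

\begin{lemma}\label{lm:connected}
The polyhedral set $F+R_\eps\subset\RR^{d+1}$ has connected interior.
\end{lemma}

\begin{proof}
By the triangle inequality, $\|\sum_i t_iu_i\|_\infty\ge(N-1)\max_i|t_i|$. So the $u_i$ are a basis of $\RR^d$, and for any $v,w\in F$ we have $w-v=\sum_i t_iu_i$ with all $|t_i|<\frac12$. The point
$$x=v+t_1u_1=w-t_2u_2-\dots-t_du_d$$
is then interior to both $v+P$ and $w+P'$. Hence a small ball about $(x,0)$ lies in $F+R_\eps$ and meets the interiors of both the lower piece $(v+P)\times[\eps-1,0]$ and the upper piece $(w+P')\times[0,\eps]$. Since $v$ and $w$ are arbitrary, the interiors of all these convex pieces lie in one component of $\Int(F+R_\eps)$. Their union is dense, so there is no other component.
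\end{proof}

\begin{proof}[Proof of Theorem \ref{main:aperiodic}]
Take an aperiodic tile $F\subset\ZZ^{d-1}$ from Proposition~\ref{inputs}(i). It is also an aperiodic tile of $\ZZ^d$. The polyhedral set $\Omega=F+R_{1/2}\subset\RR^d$ is an aperiodic tile by Theorem~\ref{thm:tiling}, and its interior is connected by Lemma~\ref{lm:connected}.
\end{proof}

\section{Connected spectral sets with no tiling}\label{sec:spectral}

The next statement is well known for the cube \cite[Theorem 4.2]{KM1}, and the shape of the cell plays no part in it.

\begin{theorem}[Every cell preserves spectrality]\label{thm:spectral}
If $F\subset\ZZ^d$ has spectrum $\Sigma$ and $R\subset\RR^d$ is a cell, then $F+R$ has spectrum $\Sigma+\ZZ^d$.
\end{theorem}

\begin{proof}
By \eqref{eq:sum}, the map $(v,x)\mapsto v+x$ identifies $L^2(F+R)$ with $L^2(F\times R)$. For $\sigma\in\Sigma$ and $k\in\ZZ^d$ we have
$$\chi_{\sigma+k}(v+x)=\chi_\sigma(v)\,\chi_{\sigma+k}(x),\qquad v\in F,\ x\in R.$$
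The $\chi_\sigma$ form an orthogonal basis of $\ell^2(F)$. For each fixed $\sigma$ the functions $\chi_{\sigma+k}=\chi_\sigma\chi_k$ form an orthogonal basis of $L^2(R)$, because $R$ is a fundamental domain of $\ZZ^d$. So the products form an orthogonal basis of $L^2(F\times R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:spectral}]
Regard the set $F$ of Proposition~\ref{inputs}(ii) as a subset of $\ZZ^{d-1}$. Then $\Int(F+R_{1/2})\subset\RR^d$ is connected by Lemma~\ref{lm:connected}, is spectral by Theorem~\ref{thm:spectral}, and does not tile by Theorem~\ref{thm:tiling}(i).
\end{proof}

\section{Connected tiles with no spectrum}\label{sec:tile}

A cell could create a spectrum through the zeros of its own Fourier transform. We prevent this by making the upper layer in \eqref{eq:cell} thin. The argument adapts the pigeonhole proof of \cite[Theorem 4.2]{KM1}, which treats the cube itself.

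\begin{theorem}[Stability of non-spectrality]\label{thm:stable}
Suppose that $F\subset\ZZ^d$ is not spectral, and let $Q\subset\RR^d$ be a fundamental parallelepiped. There is $\delta>0$ such that $F+R$ is not spectral for any cell $R$ with $|R\triangle Q|<\delta$.
\end{theorem}

\begin{proof}
After a translation and a change of variables in $GL_d(\ZZ)$ we may assume that $Q=[-\frac12,\frac12]^d$. Let $m=|F|$, and choose $0<\rho<1$ with $m\rho^d>m-1$. The function
$$\ft{\one_Q}(\xi)=\prod_{i=1}^d\frac{\sin\pi\xi_i}{\pi\xi_i}$$
has a positive minimum $\delta$ on $[-\rho,\rho]^d$. Let $R$ be a cell with $|R\triangle Q|<\delta$. Then $|\ft{\one_R}-\ft{\one_Q}|<\delta$ everywhere, so $\ft{\one_R}$ has no zero in $[-\rho,\rho]^d$.

Assume that $\Omega=F+R$, which has measure $m$, has a spectrum $\Lambda$. Parseval's identity for $\chi_\xi\in L^2(\Omega)$ reads $\sum_{\lambda\in\Lambda}|\ft{\one_\Omega}(\lambda-\xi)|^2=m^2$. Integrating over $\xi\in B=[0,\rho]^d$ gives
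$$\int_{\RR^d}|\ft{\one_\Omega}(\eta)|^2\,|\Lambda\cap(\eta+B)|\,d\eta=m^2\rho^d>m(m-1).$$
Since $\int|\ft{\one_\Omega}|^2=m$, some translate of $B$ contains $m$ distinct points of $\Lambda$. If $\xi$ is the difference of two of them, then by orthogonality and \eqref{eq:sum},
$$0=\ft{\one_\Omega}(\xi)=\ft{\one_R}(\xi)\sum_{v\in F}e^{-2\pi i\xi\cdot v}.$$
As $\xi\in[-\rho,\rho]^d$, it is the sum that vanishes. These $m$ points thus give $m$ orthogonal exponentials in the $m$-dimensional space $\ell^2(F)$. So $F$ is spectral, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:tile}]
Regard the set $F$ of Proposition~\ref{inputs}(iii) as a subset of $\ZZ^{d-1}$. Then $\Int(F+R_\eps)\subset\RR^d$ is connected by Lemma~\ref{lm:connected} and tiles by Theorem~\ref{thm:tiling}(i). The fundamental parallelepiped $Q=P\times[-1,0]$ does not depend on $\eps$, and $|R_\eps\triangle Q|=2\eps$. By Theorem~\ref{thm:stable}, the set is not spectral once $\eps$ is small enough.
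\end{proof}

\section{Discussion and questions}

\subsection{Lower dimensions}
Our theorems rest on published counterexamples only. Since the construction applies to every $F\subset\ZZ^d$ with $d\ge2$, recent preprints lower the dimensions with no change in the proofs. The aperiodic tile of $\ZZ^3$ announced in \cite{OAI} gives Theorem~\ref{main:aperiodic} for all $d\ge4$. (For a connected aperiodic tile of $\ZZ^3$ itself one can use Kim's reduction.) Zhang \cite{Zh} constructs counterexamples in $\ZZ^2$ to both directions of Fuglede's conjecture. With these as input, Theorems~\ref{main:spectral} and~\ref{main:tile} hold for all $d\ge3$. A connected subset of the line is an interval, so only the plane then remains.

\begin{question}
Does either direction of Fuglede's conjecture fail for a connected open subset of $\RR^2$?
\end{question}

\subsection{More general starting sets}
The crossed layers use the lattice structure of the starting set, which is available for all three theorems. The folded bridge of \cite[Section 3]{GK} can also be applied to open sets with no such structure, but it is not known to preserve non-spectrality.

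\begin{question}
Is there an operation that connects an arbitrary bounded open set with finitely many components, adds one dimension, and preserves tiling, spectrality and their negations?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} B. Ba\v si\'c, \emph{The Heesch number in $\mathbb E^3$ is unbounded}, arXiv:2610.24281.

\bibitem{DGGM1} J. de Dios Pont, J. Greb\'ik, R. Greenfeld and J. Madrid, \emph{Periodicity and decidability of translational tilings by rational polygonal sets}, arXiv:2408.02151.

\bibitem{DGGM2} J. de Dios Pont, J. Greb\'ik, R. Greenfeld and J. Madrid, \emph{Translational tilings by axis-parallel polygonal sets}, arXiv:2610.15785.

\bibitem{DL} E. D. Demaine and S. Langerman, \emph{Tiling 3D space by (translates of) a single polycube is undecidable}, arXiv:2610.12392.

\bibitem{FMM} B. Farkas, M. Matolcsi and P. M\'ora, \emph{On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. \textbf{12} (2006), 483--494.

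\bibitem{Fu} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. \textbf{16} (1974), 101--121.

\bibitem{GGRT} J. Greb\'ik, R. Greenfeld, V. Rozho\v n and T. Tao, \emph{Measurable tilings by abelian group actions}, Int. Math. Res. Not. IMRN (2023).

\bibitem{GK} R. Greenfeld and M. N. Kolountzakis, \emph{Tiling, spectrality and aperiodicity of connected sets}, arXiv:2305.14028.

\bibitem{GL} R. Greenfeld and N. Lev, \emph{Spectrality and tiling by cylindric domains}, J. Funct. Anal. \textbf{271} (2016), 2808--2821.

\bibitem{GT} R. Greenfeld and T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. (2) \textbf{200} (2024), 301--363.

\bibitem{Kim} Y. Kim, \emph{Undecidability of translational tiling with 2 polycubes}, arXiv:2508.11725.

\bibitem{KM1} M. N. Kolountzakis and M. Matolcsi, \emph{Tiles with no spectra}, Forum Math. \textbf{18} (2006), 519--528.

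\bibitem{KM2} M. N. Kolountzakis and M. Matolcsi, \emph{Complex Hadamard matrices and the spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.

\bibitem{LW} J. C. Lagarias and Y. Wang, \emph{Tiling the line with translates of one tile}, Invent. Math. \textbf{124} (1996), 341--365.

\bibitem{LM} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. \textbf{228} (2022), 385--420.

\bibitem{OAI} OpenAI, \emph{A translational tile with no fully periodic tiling in dimension three}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Tao} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. \textbf{11} (2004), 251--258.

\bibitem{Zh} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
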